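\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Net}{Net}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sen}{\mathfrak{S}}
\newcommand{\tO}{\tilde{O}}

\title{Instance-Optimal Coresets for Robust Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Jiang, Lou and Wu showed that Euclidean $(k,z)$-clustering with $m$ outliers has $\eps$-coresets of size $O(m)+\poly(k/\eps)$, and the worst-case size is now known up to logarithmic factors. We determine the size needed by each individual dataset, up to a factor $\poly(k/\eps,\log(n\Delta))$, where $n$ is the number of points and $\Delta$ is their spread. We define a robust total sensitivity $\Sen\le m+O(k)$ and construct a coreset of size $N=\tO(\poly(k/\eps))\cdot(\Sen+k)$ in time $\tO(ndN)$, with no assumption on the data and no violation of the number of outliers. On every dataset, every unbiased construction needs $\Omega(\Sen+k)$ points. Biased coresets can be much smaller. For fixed $k$ and $\eps$, we compete with them too: in polynomial time we find an $\eps$-coreset whose size is within a polylogarithmic factor of that of the smallest $(\eps/6)$-coreset. Such a guarantee cannot be obtained in time polynomial in $1/\eps$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
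\end{abstract}

\section{Introduction}

We construct coresets for clustering with outliers whose size adapts nearly optimally to the input.

\paragraph{Robust Clustering}
In $(k,z,m)$-Robust Clustering~\cite{CKMN01} we are given a multiset $X\subset\R^d$ of $n$ points, and we look for a set $C$ of $k$ centers that minimizes
\[
\cost^{(m)}(X,C):=\min_{L\subseteq X,\ |L|=m}\ \sum_{x\in X\setminus L}\dist(x,C)^z .
\]
The cases $z=1$ and $z=2$ are $k$-Median and $k$-Means with outliers. We treat $z\ge1$ as a constant.

\paragraph{Coresets}
An $\eps$-coreset is a weighted subset of $X$ that preserves $\cost^{(t)}(X,C)$ within a factor $1\pm\eps$ for all $C$ and all budgets $0\le t\le m$. The main theorem of Huang, Jiang, Lou and Wu~\cite{HJLW23} gives one of size $O(m)+\tO(k^3\eps^{-3z-2})$, and they show that $\Omega(m)$ points can be necessary. After improvements in~\cite{HLLW25,JL25,HJLW26}, Huang, Li and Wu~\cite{HLW26} found the optimal worst-case size up to logarithmic factors. It is at most $O(m)+\tO(k\eps^{-z-2})$.

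\paragraph{The Term $m$}
All these constructions keep $m$ reference outliers, whatever the data look like. If one percent of the points are outliers, the coreset has linear size. Fang, Huang and Yang~\cite{FHY25} removed the term $m$, for the single budget $t=m$, under assumptions. They require $n\ge4m$ for the robust geometric median. For general $k$ they require that each reference cluster has $4m$ points and that no inlier costs more than $4k$ times the average. This leaves a basic question: how many points does a \emph{given} dataset need, and can an algorithm use about that many?

\subsection{Our Contributions}

Let $\Delta$ bound the ratio of the largest to the smallest nonzero distance in $X$. In our results $\tO$ hides powers of $\Lambda:=\log_2(n\Delta/\eps)$. We replace $m$ by the \emph{robust total sensitivity} $\Sen$ of the dataset (Definition~\ref{def:cap}).

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:intro}
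For every dataset, an $\eps$-coreset of size at most $N=\tO(k^4\eps^{-2z-4}(\Sen+k))$ can be computed with high probability in time $\tO(ndN)$.
\end{theorem}

We always have $\Sen\le m+O(k)$, and $\Sen$ can be far smaller (Lemma~\ref{lem:bounds}). For example, $\Sen=O(k+\opt^{(0)}/\opt^{(m)})$, where $\opt^{(t)}$ is the optimal cost with $t$ outliers. If discarding the outliers lowers the optimum by only a constant factor, we thus get size $\tO(\poly(k/\eps))$ in near-linear time, even for $m=\Omega(n)$.

The parameter $\Sen$ is also a lower bound. Call a random coreset \emph{unbiased} if the expected weight of every point is at least half of its weight in $X$. Our coreset, conditioned on success, is unbiased.

\begin{theorem}\label{thm:unbiased}
For every dataset with more than $k$ distinct points, every unbiased distribution over $\frac12$-coresets has expected size $\Omega(\Sen+k)$.
\end{theorem}

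A biased coreset may do much better, by moving weight to places where no query notices it. Let $N^*(X,\eps)$ be the size of the smallest $\eps$-coreset of $X$.

\begin{theorem}\label{thm:all}
For every dataset, an $\eps$-coreset of size $\tO(k^4\eps^{-2z-4})\cdot N^*(X,\eps/6)$ can be computed with high probability in time $d\cdot(n\Lambda/\eps)^{O(k/\eps^2)}$.
\end{theorem}

One would like to have the running time of Theorem~\ref{thm:intro} together with the guarantee of Theorem~\ref{thm:all}. This is impossible under a standard assumption.

\begin{theorem}\label{thm:hard}
Let $k=z=2$, and fix constants $a,p\ge1$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no algorithm running in time $\poly(n,d,\Lambda,1/\eps)$ outputs, with probability $2/3$ on every input, an $\eps$-coreset of size at most $(\Lambda/\eps)^p\,N^*(X,\eps/a)$.
\end{theorem}

\paragraph{Limitations}
Our overhead is multiplicative, and we have not optimized its exponents. On worst-case inputs the bound of~\cite{HLW26} is better, so one should run both algorithms and keep the smaller output. A dependence on $\log\Delta$ is necessary in Theorem~\ref{thm:intro} (Remark~\ref{rem:spread}); we do not know whether it is necessary in Theorem~\ref{thm:all}. The coresets we compare against must, like ours, handle all real budgets in $[0,m]$ and centers with one extra coordinate (Section~\ref{sec:prelim}).

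\subsection{Technical Overview}

\paragraph{Slack}
A query can detect the weight of a ball only to a limited precision. To do so, it spends one center on the ball and uses the other $k-1$ to separate the remaining data into inliers and outliers. The quality of the best such separation at radius $r$ is a single number $s(r)$, which we call the slack. Balls much lighter than $s(r)$ can be sampled. We place an \emph{anchor} near each of the other balls.

\paragraph{Free and Pinned Centers}
We divide the data into rings around the anchors. If a query has a center far from all anchors, it tolerates an error proportional to the slack. Otherwise its centers can be moved to anchors, and it suffices to sample points according to their rank in distance from each anchor. In both cases we preserve the weights of unions of balls, and we integrate over the radius.

\paragraph{Optimality}
The slack can be read off the cost function, so every coreset inherits it. This caps the weight that a coreset can put on any one point. We also show that the set of all coresets is approximated by a polytope. With the caps, minimizing the support becomes a linear program, and our sampling algorithm rounds its solution.

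\subsection{Other Related Work}

Ring sampling is due to Chen~\cite{Chen09}. It was adapted to outliers, together with the integral formula for the cost, in~\cite{HJLW23}, building on~\cite{BCJ22}. Preserving the weight of each cell exactly is used in~\cite{JL25,HJLW26}. The dual formula in Section~\ref{sec:lp} and the use of a $1+\eps$ gap in the threshold appear in~\cite{HLW26}. Sensitivity sampling comes from~\cite{LS10,FL11}, and our weight caps resemble the facility location radii of Mettu and Plaxton~\cite{MP03}. For clustering without outliers, bounds beyond the worst case are studied in~\cite{BCP24,CMRT26}. Blum, Har-Peled and Raichel~\cite{BHR15} approximate the smallest coreset for convex hulls.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Points and Balls}
We identify $\R^d$ with $\R^d\times\{0\}$. Data lie in $\R^d$, centers range over $\R^{d+1}$, and $e$ is the last unit vector. This is equivalent to allowing centers anywhere in $\ell_2$, and it changes nothing if the data already lie in a hyperplane. We write $B(c,r)$ for a closed ball, $B(C,r)=\bigcup_{c\in C}B(c,r)$, and $\dist(x,\emptyset)=\infty$.

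\paragraph{Weighted Cost Functions}
For a weighted set $Y$, let $w_Y(Z)$ be its weight inside $Z$, and let $h_Y(C,r)$ be its weight outside $B(C,r)$. Removing the farthest $t$ units of weight leaves the cost
\begin{equation}\label{eq:int}
\cost^{(t)}(Y,C)=\int_0^\infty \big(h_Y(C,v)-t\big)_+\,d(v^z).
\end{equation}
We omit the subscript when $Y=X$.

\begin{definition}[Coreset]
A weighted subset $S$ of $X$ is an $\eps$-coreset if $\cost^{(t)}(S,C)\in(1\pm\eps)\cost^{(t)}(X,C)$ for all $C$ with $1\le|C|\le k$ and all real $t\in[0,m]$.
\end{definition}

Throughout, $X$ has weights at least $1$ and total weight $n$. It has more than $k$ distinct points, and their pairwise distances lie in a known interval $[1,\Delta]$. Also $0<m<n$ and $0<\eps<1/2$. In Sections~\ref{sec:hard} and~\ref{sec:lp}, the weights of $X$ and the number $m$ are integers. ``With high probability'' means that the failure probability is $2^{-c\Lambda}$ for a constant $c$ of our choice.

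\begin{definition}[Weight cap and robust total sensitivity]\label{def:cap}
For a weighted set $Y$ and $y\in\R^d$, let
\[
u_Y(y):=\inf_{C,r,t}\ \max\Big\{w_Y(B(y,r)),\ \ r^{-z}\cost^{(t)}(Y,C),\ \ t-h_Y(C,r)\Big\},
\]
where $y\in C$, $|C|\le k$, $r>0$ and $t\in[0,m]$. Let $\Sen(Y):=\sum_{y\in Y}w_Y(y)/u_Y(y)$ and $\Sen:=\Sen(X)$.
\end{definition}

Note that $u_Y(y)\ge w_Y(y)$, so each point contributes at most $1$.

\begin{lemma}\label{lem:bounds}
If $\opt^{(m)}>0$, then for every finite $Z\subset\R^d$ and every set $L$ of distinct data points,
\[
\Sen\le|L|+2|Z|+3\cdot2^{z-1}\cost^{(0)}(X\setminus L,Z)/\opt^{(m)}.
\]
In all cases $\Sen\le m+O(k)$. If $k=1$, then $\Sen\le2n/(n-m)$.
\end{lemma}

\begin{proof}
Consider the cluster of $c\in Z$ in $X\setminus L$, with weight $p$ and average cost $\mu$. For a point $y$ in it, put $r_y=\|y-c\|+(2\mu)^{1/z}$. If $r\ge r_y$, then $w(B(y,r))\ge p/2$ by Markov's inequality. Otherwise $r^{-z}\cost^{(t)}(X,C)\ge\opt^{(m)}/r_y^z$. Hence $1/u(y)\le2/p+2^{z-1}(\|y-c\|^z+2\mu)/\opt^{(m)}$, and summing gives the first claim.

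For the second, use an optimal solution and its outliers. If $\opt^{(m)}=0$, there are only $m+O(k)$ distinct points. Finally, if $C=\{y\}$, half of the inlier weight lies either inside or outside $B(y,r)$. So $u(y)\ge(n-m)/2$.
\end{proof}

We also use a standard discretization of the centers; see~\cite{BBC19,CLSS22}.

\begin{lemma}\label{lem:centers}
There is a set $\mathcal N\supseteq X$ of size $(n\Lambda/\eps)^{O(\eps^{-2})}$ with the following property. For every $c$ with $\eps\le\dist(c,X)\le\Delta/\eps$, some $c'\in\mathcal N$ satisfies $\|x-c'\|\in(1\pm\eps)\|x-c\|$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $p\in X$ be nearest to $c$, and let $v=c-p$. Grow a subspace, with orthogonal projection $\Pi$, by adding $x-p$ as long as some $x\in X$ has $|\langle x-p,v-\Pi v\rangle|>\eps\|x-p\|\|v\|$. Each step increases $\|\Pi v\|^2$ by at least $\eps^2\|v\|^2$, so there are at most $\eps^{-2}$ steps.

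Replacing $c$ by $p+\Pi v+\|v-\Pi v\|e$ changes $\|x-c\|^2$ by at most $2\eps\|x-p\|\|v\|\le4\eps\|x-c\|^2$. Round the new point to within $\eps\|v\|$ on a grid in its subspace. To obtain $\mathcal N$, enumerate $p$, the spanning points, the dyadic scale of $\|v\|$ and the grid point. Then rescale $\eps$.
\end{proof}

\section{Coresets for $(k,z,m)$-Robust Clustering}

\begin{theorem}\label{thm:main}
With high probability, Algorithm 1 returns an $\eps$-coreset of $X$ of size at most $N=\tO(k^4\eps^{-2z-4}(\Sen+k))$ in time $\tO(ndN)$.
\end{theorem}

\begin{remark}\label{rem:spread}
Let $k=1$, and take $2m$ copies of $0$ and the points $8,8^2,\dots,8^m$. Then $\Sen\le3$ and $\log\Delta=\Theta(m)$. For a $\frac12$-coreset $S$, the convex function $t\mapsto\cost^{(t)}(S,\{0\})$ has slope $-\Theta(8^{(m-t)z})$ at each integer $0<t<m$. Each slope equals $-|x|^z$ for some $x\in S$. So $|S|=\Omega(\log\Delta)$.
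\end{remark}

\subsection{Slack and Nets}

Define the slack of $C$ at radius $r$, and the best slack with one center to spare, by
\[
E(C,r):=\sum_{x\in X\cap B(C,r)}w(x)\frac{\dist(x,C)^z}{r^z}+\big(h(C,r)-m\big)_+,\qquad s(r):=\inf_{|C|\le k-1}E(C,r).
\]

\begin{fact}\label{fact:E}
\begin{enumerate}
\item $r^zE(C,r)$, and hence $r^zs(r)$, is nondecreasing in $r$.
\item Adding or removing a center $c$ changes $E(C,r)$ by at most $w(B(c,r))$.
\item $E(C,r)\le r^{-z}\cost^{(t)}(X,C)+(t-h(C,r))_+$ for every $t\in[0,m]$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), a unit of weight entering the balls at radius $r$ adds $r^z$ to the first term of $r^zE$ and removes at most $r^z$ from the second. For (2), only points of $B(c,r)$ are affected, each by at most its weight. For (3), if $h(C,r)\ge t$, the inliers consist of all of $B(C,r)$ and weight $h(C,r)-t$ outside it. Otherwise, exactly $t-h(C,r)$ units of weight are removed from $B(C,r)$.
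\end{proof}

The size of our coreset will be governed by the sums
\[
\Phi(r,T):=\sum_{x\in X}\frac{w(x)}{w(B(x,r))+T}.
\]
The function $\Phi$ is nonincreasing in both arguments, and $\Phi(r,T/c)\le c\,\Phi(r,T)$ for $c\ge1$. Since weights are at least $1$, also $\Phi(r,T)\le2\Phi(r,T+1)$.

\begin{lemma}\label{lem:phi}
$\Phi(r,s(r))=O(\Sen+k)$ for every $r>0$.
\end{lemma}

\begin{proof}
Choose $C$ with $|C|\le k-1$ and $E:=E(C,r)\le s(r)+1$. It suffices to bound $\sum_yw(y)/U_y$, where $U_y=w(B(y,r))+E$. For $y\in X$ put
\[
C_y=C\cup\{y\},\qquad t=\min\{m,h(C_y,r)\},\qquad R_y=\min\{v\ge r:h(C_y,v)\le m\}.
\]
By Fact~\ref{fact:E}(2), $\cost^{(t)}(X,C_y)\le R_y^zE(C_y,r)\le R_y^zU_y$.

If $R_y\le2r$, the triple $(C_y,r,t)$ shows that $u(y)\le2^zU_y$. Suppose next that $R_y>2r$ and $\dist(y,C)\ge R_y$. Then $t=m<h(C_y,R_y/2)$. The ball $B(y,R_y/2)$ misses $B(C,r)$, so its weight is at most $h(C,r)-h(C_y,R_y/2)\le E$. The triple $(C_y,R_y/2,m)$ again gives $u(y)\le2^zU_y$. These two kinds of points contribute at most $2^z\Sen$.

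Each remaining point has $\dist(y,C)<R_y$. Among them, those with $\dist(y,C)>r$ have total weight at most $E$. Indeed, if $v$ is their largest distance to $C$, attained at $y$, then $h(C,v)\ge h(C_y,v)>m$. The points with $r/2<\dist(y,C)\le r$ have weight at most $2^zE$. Finally, the points within $r/2$ of any one center contribute at most $1$ in total.
\end{proof}

Let $D=2\lceil\log_2n\rceil$. The procedure $\Net(r,\theta)$ samples each $x$ independently with probability $\min\{1,K\Lambda w(x)/\theta\}$, where $K$ is a large constant; the probability is $1$ if $\theta=0$. It then greedily selects a maximal subset of the sample with pairwise distances greater than $Dr$. This takes time $O(nd)$ per selected point.

\begin{lemma}\label{lem:net}
With high probability, $\Net(r,\theta)$ has $O(\Lambda(1+\Phi(r,\theta)))$ points, and every $x\in X$ with $w(B(x,r))>\theta$ is within $(D+1)r$ of one of them.
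\end{lemma}

\begin{proof}
Call $x$ heavy if $w(B(x,r))>\theta$. With high probability the ball of every heavy point contains a sample, which proves the covering claim. The expected number of sampled points that are not heavy is at most $2K\Lambda\Phi(r,\theta)$, and a Chernoff bound applies.

For a selected heavy point $a$, some $1\le j\le D/2$ satisfies $w(B(a,(j+1)r))\le2w(B(a,jr))$, because the total weight is $n$. The points of $B(a,jr)$ then contribute at least $1/3$ to $\Phi(r,\theta)$. These balls are disjoint for different $a$.
\end{proof}

\begin{lemma}[Estimating the slack]\label{lem:est}
Given $r$, with high probability one can compute in time $\tO(ndk^2(\Sen+k))$ a number $T_r$ with $0\le T_r\le s(r)$ and $\Phi(r,T_r)=\tO(k^2(\Sen+k))$.
\end{lemma}

The proof is in Section~\ref{sec:est}.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Coreset Construction Algorithm}
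Put $D'=2D+3$. Let $r_0$ be the largest power of two that is at most $\eps/(32D')$. The \emph{scales} are the $O(\Lambda)$ powers of two in $[r_0,2\Delta)$. Let $\delta=c\,\eps^{z+1}\Lambda^{-z-2}$ for a small constant $c$, and let $M=Kk\eps^{-2}\delta^{-2}\Lambda$.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Compute $T_r$ for each scale $r$. Let $A=\bigcup_r\Net(2r,T_r/(2k))$, and add these \emph{anchors} to $S$ with their own weights.
\item For $\rho=1,2,4,\dots$, let $X_\rho=\{x\in X:\rho\le\dist(x,A)<2\rho\}$. Split $X_\rho$ into \emph{cells} according to the nearest anchor.
\item For $x\in X_\rho$, let $\gamma(x)=\min\{\gamma_1(x),\gamma_2(x)\}$, where
\[
\gamma_1(x)=\min\{T_r:D'r<\dist(x,A)\},\qquad\gamma_2(x)=\min_{a\in A}w\big(X_\rho\cap B(a,\|x-a\|)\big).
\]
Split each cell into \emph{strata} on which $\gamma\in[g,2g)$, with $g$ a power of two.
\item From each stratum $Q$, draw $\lceil Mw(Q)/g\rceil$ independent points with probability proportional to $w$. Add them to $S$ with equal weights that sum to $w(Q)$.
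\end{enumerate}

Condition on the success of Lemmas~\ref{lem:net} and~\ref{lem:est}. For every scale $r$ and every point $c$,
\begin{equation}\label{eq:light}
\dist(c,A)>D'r\quad\Longrightarrow\quad w(B(c,r))\le T_r/(2k).
\end{equation}
Otherwise $B(c,r)$ would contain a data point whose ball of radius $2r$ is heavy, and Lemma~\ref{lem:net} would give an anchor within $D'r$ of $c$. At the largest scale, \eqref{eq:light} shows that $A\ne\emptyset$. It also shows that $1\le\gamma(x)\le n$. By Fact~\ref{fact:E}(2),
\begin{equation}\label{eq:free}
c\in C,\quad|C|\le k,\quad\dist(c,A)>D'r\quad\Longrightarrow\quad E(C,r)\ge T_r/2.
\end{equation}

\paragraph{Size and Time}
Lemmas~\ref{lem:net} and~\ref{lem:est} give $|A|=\tO(k^3(\Sen+k))$, and there are $O(|A|\Lambda^2)$ strata. By \eqref{eq:light}, $\sum_xw(x)/\gamma_1(x)\le2\sum_r\Phi(r,T_r)$. For fixed $a$ and $\rho$, ordering the points by distance from $a$ gives
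\[
\sum_{x\in X_\rho}\frac{w(x)}{w(X_\rho\cap B(a,\|x-a\|))}\le1+\ln n.
\]
So $\sum_xw(x)/\gamma_2(x)=O(|A|\Lambda^2)$. Each stratum $Q$ yields at most $1+2M\sum_{x\in Q}w(x)/\gamma(x)$ samples, and the size bound follows. Steps 2 and 3 only require sorting the distances from each anchor, so the time bound follows as well.

\paragraph{Error Analysis}
Write $v^+=(1+\eps)v$. Let $\xi_v=\eps/\Lambda$ if $v<4\Delta/\eps$, and $\xi_v=0$ otherwise. The next lemma is proved in Section~\ref{sec:counts}.

\begin{lemma}[Weights of balls]\label{lem:counts}
With high probability the following hold for all $C$ with $|C|\le k$.
\begin{enumerate}
\item If $v<1/4$, then $|h_S(C,v)-h(C,v)|\le\eps(h(C,v)-m)_+$.
\item If $v\ge1/4$, then $h_S(C,v^+)\le h(C,v)+\xi_vE(C,v)$ and $h_S(C,v)\ge h(C,v^+)-\xi_vE(C,v^+)$.
\end{enumerate}
\end{lemma}

Fix $C$ and $t\in[0,m]$, and let $\kappa=\cost^{(t)}(X,C)$. For $v\ge1/4$, Lemma~\ref{lem:counts} and Fact~\ref{fact:E}(3) give
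\begin{align*}
(h_S(C,v^+)-t)_+&\le(h(C,v)-t)_++\xi_v\kappa v^{-z},\\
(h_S(C,v)-t)_+&\ge(h(C,v^+)-t)_+-\xi_v\kappa v^{-z}.
\end{align*}
For $v<1/4$, the same inequalities hold with a factor $1\pm\eps$ in place of the additive term. Moreover $\int_{1/4}^\infty\xi_vv^{-z}\,d(v^z)=O(\eps)$. Integrating and using \eqref{eq:int} gives $\cost^{(t)}(S,C)\in(1\pm O(\eps))\kappa$. Rescaling $\eps$ completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Lemma~\ref{lem:counts}: Error Analysis of Sampling}\label{sec:counts}

Take $\mathcal N$ from Lemma~\ref{lem:centers} with accuracy $\eps/20$. Call $R$ a \emph{test set} if it is the intersection of some $X_\rho$ with a union of at most $k$ balls centered in $\mathcal N$. There are $\exp(O(k\eps^{-2}\Lambda))$ test sets. Let $\Gamma_R=\max_{x\in R}\gamma(x)$. The weight $w_S(R)$ has mean $w(R)$ and is a sum of independent variables in $[0,\Gamma_R/M]$. By Bernstein's inequality and a union bound, with high probability all test sets satisfy
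\begin{equation}\label{eq:conc}
|w_S(R)-w(R)|\le\delta\,(w(R)+\Gamma_R).
\end{equation}
The weights of anchors and of cells are preserved exactly, and so is the total weight.

\paragraph{Small Radii}
Let $v<1/4$. Each ball of radius $v$ contains at most one data point. If $B(C,v)$ contains only anchors, there is no error. Otherwise it contains at most $k$ other points. Each has weight at most $T_{r_0}/(2k)$ and has $\gamma\le T_{r_0}$. By \eqref{eq:conc}, the error is $O(\delta\Lambda T_{r_0})$.

Let $x$ be one of these points, and let $C'=(X\cap B(C,v))\setminus\{x\}$. Then
\[
0<T_{r_0}\le E(C',r_0)=(h(C,v)+w(x)-m)_+.
\]
Hence $h(C,v)-m\ge T_{r_0}/2$, which proves (1).

\paragraph{Large Radii}
Let $v\ge1/4$. For each $\rho$ we choose a set $R$ with
\begin{equation}\label{eq:sand}
X_\rho\cap B(C,v)\subseteq R\subseteq X_\rho\cap B(C,v^+).
\end{equation}
If $\rho\le\eps v/4$, cells have diameter at most $\eps v$. We take the union of the cells that meet $B(C,v)$, and its weight is preserved exactly. This settles the case $v\ge4\Delta/\eps$.

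Now let $v<4\Delta/\eps$ and $\rho>\eps v/4$. Let $r$ be the largest scale with $D'r\le\eps v/8$, so that $r>\eps v/(16D')$. There are two cases.
\begin{itemize}
\item \emph{Every center is within $D'r$ of an anchor.} Let $C^*$ consist of one such anchor per center, and take $R=X_\rho\cap B(C^*,v+\eps v/8)$. The definition of $\gamma_2$ gives $\Gamma_R\le w(R)$.
\item \emph{Some center is farther than $D'r$ from $A$.} Discard the centers with $\dist(c,X)>v$. Move those with $\dist(c,X)<\eps/20$ to their nearest data point, and move the others into $\mathcal N$ by Lemma~\ref{lem:centers}. Balls of radius $(1+\eps/5)v$ around the new centers give a test set satisfying \eqref{eq:sand}. Since $\rho>D'r$, the definition of $\gamma_1$ and \eqref{eq:free} give $\Gamma_R\le T_r\le2E(C,r)$.
\end{itemize}

Let $\bar v\in\{v,v^+\}$. We claim that the points of $B(C,\bar v)$ with $\dist(x,A)>\eps v/4$ have weight at most $2(\bar v/r)^zE(C,\bar v)$. Those farther than $r$ from $C$ have weight at most $(\bar v/r)^zE(C,\bar v)$ by the definition of $E$. Each of the others is within $r$ of a center $c$ with $\dist(c,A)>\eps v/4-r>D'r$. If such points exist, \eqref{eq:light} and \eqref{eq:free} bound their weight by $T_r/2\le E(C,r)$. Fact~\ref{fact:E}(1) gives $E(C,r)\le(\bar v/r)^zE(C,\bar v)$, and the claim follows.

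By \eqref{eq:conc} and \eqref{eq:sand}, in both cases
\begin{align*}
w_S(X_\rho\cap B(C,v^+))&\ge(1-2\delta)\,w(X_\rho\cap B(C,v))-2\delta E(C,r),\\
w_S(X_\rho\cap B(C,v))&\le(1+2\delta)\,w(X_\rho\cap B(C,v^+))+2\delta E(C,r).
\end{align*}
Sum over $\rho$ and use the claim with $\bar v=v$ and $\bar v=v^+$, respectively. The error is $O(\delta\Lambda(D'/\eps)^z)E(C,\bar v)\le(\eps/\Lambda)E(C,\bar v)$. Taking complements proves (2).\qed

\subsection{Proof of Lemma~\ref{lem:est}: Estimating the Slack}\label{sec:est}

We use the following theorem of Arthur and Vassilvitskii~\cite{AV07}. The first $j$ points chosen by sampling proportionally to the $z$-th power of the distance have expected cost $O(\log(j+1))$ times the optimal $(j,z)$-clustering cost. Repeating $O(\Lambda)$ times therefore gives, with high probability, an $\alpha$-approximation for every $j\le k$, where $\alpha=O(\log(k+1))$.

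Given $T\ge1$, we describe a test that accepts if $s(r)<T$, and that accepts only if $s(r/20)=\tO(k^2T)$. Put
\[
\rho=r/40,\qquad b=\rho/(D+2),\qquad T_1=40^zT,\qquad T_2=kT_1+(2r/b)^zT=\tO(kT).
\]
Let $H$ be the set of points $a\in\Net(b,T)$ with $w(B(a,\rho))>T_1$. Join two points of $H$ if their distance is at most $8\rho$. For each connected component $J$, let $X_J=X\cap B(J,\rho)$ and $Z_J=(X\cap B(J,3\rho))\setminus X_J$.

Call $J$ \emph{usable} if $w(Z_J)\le T_2$ and the sampling algorithm finds at most $k-1$ centers in $X_J$ with cost at most $\alpha Tr^z$ on $X_J$. Let $j_J\ge1$ be the least number of centers for which it does. The test accepts if some collection of usable components has
\[
\sum j_J\le k-1\qquad\text{and}\qquad\sum w(X_J)\ge n-m-T-T_2.
\]
This knapsack problem is solved by dynamic programming.

\paragraph{Completeness}
Suppose that $|C|\le k-1$ and $E(C,r)\le T$. The points with $v<\dist(x,C)\le r$ have weight at most $(r/v)^zT$. Hence every $a\in H$ has $\dist(a,C)\le2\rho$ or $\dist(a,C)>39\rho$. All points of a component are of the same kind, and we call the components of the first kind \emph{near}.

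Suppose $c\in C$ has $w(B(c,b/2))>T_1$. By Lemma~\ref{lem:net}, $B(c,b/2)\subseteq B(a,\rho)$ for a net point $a$, and this $a$ lies in a near component. So the points of $B(C,r)$ outside all near sets $X_J$ have weight at most $T_2$. They include $Z_J$ for every near $J$. Since $h(C,r)\le m+T$, the near sets $X_J$ have total weight at least $n-m-T-T_2$.

For near $J$, the centers $C\cap B(J,4\rho)$ serve $X_J$ at cost at most $Tr^z$. These sets of centers are disjoint. So the near components are usable, and the test accepts.

\paragraph{Soundness}
If the test accepts, let $C'$ be the union of the centers of the chosen components. Every point within $2\rho$ of $C'$ lies in a chosen $X_J$ or $Z_J$. Each unit of weight at $x\in X_J$ contributes at most $(\dist(x,C')/(2\rho))^z$ to $E(C',2\rho)$, whether or not it lies in $B(C',2\rho)$. Therefore
\[
s(r/20)\le E(C',2\rho)\le k(20^z\alpha T+T_2)+T+T_2=\tO(k^2T).
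\]

\paragraph{The Search}
Run the test for $T=2^{\lceil\log_2n\rceil},\dots,2,1$. The first value is accepted because $s(r)<n$. Let $T_r$ be the first rejected value, or $0$ if there is none. Then $T_r\le s(r)$ and $s(r/20)=\tO(k^2(T_r+1))$. By Lemma~\ref{lem:phi},
\[
\Phi(r,T_r)\le\Phi(r/20,T_r)=\tO(k^2(\Sen+k)).
\]
Every tested value $T$ satisfies $s(b)=\tO(k^2T)$, by the preceding acceptance and Fact~\ref{fact:E}(1). By Lemmas~\ref{lem:phi} and~\ref{lem:net}, each net has $\tO(k^2(\Sen+k))$ points. This gives the time bound.\qed

\section{Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:unbiased}}

\begin{lemma}[Invariance of caps]\label{lem:inv}
Let $Y,Y'\subset\R^d$ be weighted sets whose costs are within a factor $2$ of each other for all $C$ with $1\le|C|\le k$ and all $t\in[0,m]$. Then $u_{Y'}(y)=\Theta(u_Y(y))$ for every $y\in\R^d$. In particular, $w_{Y'}(y)=O(u_Y(y))$.
\end{lemma}

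\begin{proof}
Let $(C,r,t)$ make all three terms in the definition of $u_Y(y)$ at most $U$. We show that for $Y'$, the triple $(C,r',t)$ with $r'=r/16$ makes them $O(U)$. The lemma then follows by symmetry.

First, $\cost^{(t)}(Y',C)\le2Ur^z$.

Second, let $\tau=h_{Y'}(C,r')$ and suppose $\tau<t$. By \eqref{eq:int},
\[
\tfrac12(t-U-\tau)r^z\le\tfrac12\cost^{(\tau)}(Y,C)\le\cost^{(\tau)}(Y',C)\le2Ur^z+(t-\tau)r'^z.
\]
Hence $t-\tau\le6U$.

Third, form $C'$ by changing the last coordinate of each center in $B(y,r/2)$, so that its squared distance to every point of $\R^d$ grows by $r^2/4$. A point outside $B(y,r)$ has its distance to the centers multiplied by at most $\sqrt2$. A point inside is within $\sqrt2\,r$ of $C'$. Thus $\cost^{(t)}(Y,C')=O(Ur^z)$, and the same holds for $Y'$.

No distance has decreased, and all of $B(y,r')\cap\R^d$ now lies outside $B(C',r')$. Therefore
\[
w_{Y'}(B(y,r'))+\tau-t\le h_{Y'}(C',r')-t\le r'^{-z}\cost^{(t)}(Y',C')=O(U).
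\]
So $w_{Y'}(B(y,r'))=O(U)$.
\end{proof}

For an unbiased distribution over $\frac12$-coresets, Lemma~\ref{lem:inv} gives
\[
w(x)/2\le\mathbb E\,w_S(x)\le O(u(x))\Pr[x\in S].
\]
Summing over $x$ gives $\mathbb E|S|=\Omega(\Sen)$. Also $|S|>k$, since otherwise placing the centers on $S$ makes its cost zero. This proves Theorem~\ref{thm:unbiased}.\qed

\medskip
Step 4 of Algorithm 1 has $\mathbb E\,w_S(x)=w(x)$, and always $w_S(x)\le n$. Conditioning on a success event of probability at least $1-1/(2n)$ thus leaves an unbiased distribution, as claimed in the introduction.

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

The notation in this subsection is local. Let $a'$ be a large constant multiple of $a$. Given a graph on $[\nu]$ and an integer $q\le\nu$, it is $\mathsf{NP}$-hard to distinguish independence number $\alpha\ge q$ from $\alpha\le q/(100a'^2)$~\cite{Zuc07}.

\paragraph{The Instance}
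Set
\begin{gather*}
\beta=\frac1{40a'\lceil\sqrt q\rceil},\qquad\eps=\frac{\beta}{5\lceil\sqrt q\rceil},\qquad\eta=\frac{\eps}{a'}=8\beta^2,\qquad L=\frac{100}\eta,\\
M=\nu^{p+3},\qquad\mu=\nu M,\qquad\tau=\eta/\mu,\qquad W=\lceil\mu/(\eta\tau^2)\rceil.
\end{gather*}
Take orthonormal vectors $e_1,\dots,e_\nu,f_1,\dots,f_M,g$. The dataset has three parts.
\begin{itemize}
\item The $\mu$ \emph{light} points $e_i+\beta f_b$, each of weight $1$.
\item The \emph{heavy} set $H$. It contains $v$ and $v+2\tau g$, each of weight $W$, for every $v$ that is some $e_i$ or the midpoint $(e_i+e_j)/2$ of an edge.
\item The \emph{far} pair $Lg$ and $(L+q/(2m))g$, each of weight $4m^2$. Here $m=W|H|+\mu$ is the outlier budget.
\end{itemize}
The first two parts form the \emph{main part}, which lies in $B(0,2)$. The midpoint $o$ of the far pair serves that pair at cost $q^2/2$. Both $n$ and the spread are polynomial in $\nu$.

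\paragraph{A Large Independent Set}
Let $I$ be independent with $|I|=q$. Put
\[
c_0=\tfrac12\sum_{i\in I}e_i+\tfrac{\sqrt q}2\,e,\qquad c_b=\tfrac12\sum_{i\in I}e_i+\tfrac{\sqrt q}2\,f_b.
\]
Since $I$ is independent, every point of the main part has squared distance at least $q/2$ from $c_0$, with equality at $e_i$ for $i\in I$. So $\cost^{(m-q)}(X,\{o,c_0\})=q^2$.

The $q$ points $e_i+\beta f_b$ with $i\in I$ have squared distance at most $q/2-\beta\sqrt q/2$ from $c_b$. So $\cost^{(m-q)}(X,\{o,c_b\})\le q^2-\beta q^{3/2}/2$.

A subset with no light point of index $b$ has the same cost for these two queries. As $\eps<\beta/(4\sqrt q)$, it is not an $\eps$-coreset. Every $\eps$-coreset therefore has at least $M$ points.

\paragraph{No Large Independent Set}
Obtain $S$ by moving all light weight to one point of $H$. Then $|S|=O(\nu^2)$. We show that $S$ is an $O(\eta)$-coreset, with an absolute constant in the $O$.

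Fix one center $c$ and let $R=\dist(c,H)$. For $Y\in\{X,S,H\}$, let $\phi_Y(K)$ be the cost of the nearest $K$ units of weight in the main part of $Y$. We claim that
\begin{equation}\label{eq:claim}
|\phi_X(K)-\phi_S(K)|\le O(\eta)\,(\phi_S(K)+q^2)\qquad\text{for }0\le K\le m.
\end{equation}

Suppose $K\le W$. Then $\phi_S(K)=KR^2$, and $\phi_X(K)$ is smaller by the gains of the light inliers. The gain of $e_i+\beta f_b$ is
\[
\big(R^2-\|e_i+\beta f_b-c\|^2\big)_+\le\big(2\beta\langle c,f_b\rangle-(\|e_i-c\|^2-R^2)\big)_+.
\]
Here $\|e_i-c\|\ge R$ and $\sum_b\langle c,f_b\rangle^2\le R^2$. If $2\beta R>1/2$, each gain is at most $2\beta R\le\eta R^2$, which suffices. Otherwise, a positive gain forces $\|e_i-c\|^2<R^2+1/2$. Two adjacent vertices cannot both satisfy this, since their midpoint would be closer to $c$ than $R$. So at most $\alpha$ indices $i$ have a positive gain. By Cauchy--Schwarz the total gain is at most
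\[
2\beta R\sqrt{\alpha K}\le\eta KR^2+\alpha\beta^2/\eta\le\eta(KR^2+q^2).
\]

Suppose $K>W$. Both $\phi_X(K)$ and $\phi_S(K)$ are at least $\phi_H(K-\mu)$.
\begin{itemize}
\item If $K\le2W$, they exceed it by at most $\mu(R+2\tau)^2$, and $\phi_H(K-\mu)\ge WR^2/2$.
\item If $K>2W$, they exceed it by at most $\mu(R+4)^2$. At most one point of $H$ is closer to $c$ than $\tau$, so $\phi_H(K-\mu)\ge W\max\{R,\tau\}^2/2$.
\end{itemize}
The choices of $\tau$ and $W$ give \eqref{eq:claim} in both cases.

Now take centers $c,c'$ with $\|c\|\le\|c'\|$, and a budget $t\le m$. Each far point keeps at least half of its weight.
\begin{itemize}
\item If $\|c\|>L/4$, moving the light points changes their distances by a factor $1\pm O(\eta)$.
\item If $\|c\|\le L/4$ and $\|c'\|\le L/2$, the move changes the cost by $O(\mu L)$, while the far pair costs $\Omega(\mu L^2)$.
\item Otherwise $c$ alone serves the main part, and the far pair costs at least $q^2/4$. Apply \eqref{eq:claim} to every division of the budget between the two parts.
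\end{itemize}
In each case the relative error is $O(\eta)$, so $N^*(X,\eps/a)=O(\nu^2)$.

Since $1/\eps=O(\nu)$ and $\Lambda=O(\log\nu)$, the assumed algorithm outputs fewer than $M$ points in this case, for large $\nu$. The size of its output therefore distinguishes the two cases.\qed

\section{Competing with All Coresets}\label{sec:lp}

The lower bounds in the definition of a coreset are not convex in the weights. We first replace them by linear constraints.

\subsection{A Polytope of Coresets}

For $f\in\R_{\ge0}^X$ and weights $\omega\in\R_{\ge0}^X$, define
\[
h_\omega(\lambda)=\omega(\{x:f(x)>\lambda\}),\quad\kappa_\omega(t)=\int_0^\infty(h_\omega(\lambda)-t)_+\,d\lambda,\quad G_\omega(\lambda)=\sum_x\omega(x)\min\{f(x),\lambda\}.
\]
For $f=\dist(\cdot,C)^z$, the value $\kappa_\omega(t)$ is the robust cost. Since $G_\omega(\lambda)=\int_0^\lambda h_\omega$, we have
\begin{equation}\label{eq:dual}
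\kappa_\omega(t)=\max_{\lambda\ge0}\big(G_\omega(\lambda)-t\lambda\big),\qquad G_\omega(\lambda)=\min_{t\ge0}\big(\kappa_\omega(t)+t\lambda\big).
\end{equation}
The minimum is attained at $t=h_\omega(\lambda)$. We omit the subscript when $\omega=w$. Say that $\omega$ is \emph{$\eta$-accurate for $f$} if $\kappa_\omega(t)\in(1\pm\eta)\kappa(t)$ for all $t\in[0,m]$.

\begin{lemma}\label{lem:lin}
For $0<\eta\le1/10$ there is an explicit system of $\poly(n)$ linear inequalities in $\omega$ with two properties. Every $\omega$ that is $\eta$-accurate for $f$ satisfies it, and every solution is $4\eta$-accurate for $f$.
\end{lemma}

\begin{proof}
Let $\lambda^*=\max\{\lambda:G(\lambda)-m\lambda\ge(1-3\eta)\kappa(m)\}$. Put $\lambda_1=(1-\eta)\lambda^*$ and $\lambda_2=\frac{1+\eta}{1-\eta}\lambda^*$. The system consists of $\omega\ge0$ and
\begin{itemize}
\item[(i)] $\kappa_\omega(t)\le(1+\eta)\kappa(t)$ for $t\in[0,m]$;
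\item[(ii)] $G_\omega(\lambda_1)-m\lambda_1\ge(1-4\eta)\kappa(m)$;
\item[(iii)] $G_\omega((1-\eta)\lambda)\ge(1-\eta)G(\lambda)$ for all $\lambda\ge\lambda_2$.
\end{itemize}
In (i), integer $t$ suffice, because $\kappa_\omega$ is convex and $\kappa$ is linear between integers. By \eqref{eq:dual}, each such $t$ gives one linear inequality per value of $f$. In (iii), both sides are piecewise linear with $O(n)$ known breakpoints.

\emph{Necessity.} Let $\omega$ be $\eta$-accurate, so that (i) holds. Let $\lambda>\lambda^*$. Then $h(\lambda)\le m$, and using $t=h(\lambda)$ in \eqref{eq:dual} gives $G_\omega((1+\eta)\lambda)\le(1+\eta)G(\lambda)$. Hence
\[
G_\omega((1+\eta)\lambda)-m(1+\eta)\lambda<(1+\eta)(1-3\eta)\kappa(m)\le\kappa_\omega(m).
\]
So a maximizer $\sigma$ of $G_\omega(\lambda)-m\lambda$ satisfies $\sigma\le(1+\eta)\lambda^*$.

Whenever $(1-\eta)\lambda\ge\sigma$, we have $t:=h_\omega((1-\eta)\lambda)\le m$, and so
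\[
G_\omega((1-\eta)\lambda)=\kappa_\omega(t)+t(1-\eta)\lambda\ge(1-\eta)G(\lambda).
\]
This proves (iii). If $\lambda_1\ge\sigma$, taking $\lambda=\lambda^*$ proves (ii) as well. If $\lambda_1<\sigma$, concavity and $G_\omega(0)=0$ give
\[
G_\omega(\lambda_1)-m\lambda_1\ge\frac{\lambda_1}{\sigma}\,\kappa_\omega(m)\ge\frac{(1-\eta)^2}{1+\eta}\,\kappa(m),
\]
which again proves (ii).

\emph{Sufficiency.} Fix $t\in[0,m]$, and let $\lambda$ maximize $G(\lambda)-t\lambda$. If $\lambda\ge\lambda_2$, then (iii) gives $\kappa_\omega(t)\ge(1-\eta)\kappa(t)$. Otherwise $\kappa(t)\le\kappa(m)+(m-t)\lambda_2$, while (ii) gives $\kappa_\omega(t)\ge(1-4\eta)\kappa(m)+(m-t)\lambda_1$. Since $\lambda_1\ge(1-3\eta)\lambda_2$, the lower bound follows. The upper bound is (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

Let $\xi$ be a small constant multiple of $\eps$, and take $\mathcal N$ from Lemma~\ref{lem:centers} with accuracy $\xi$. For each nonempty $C\subseteq\mathcal N$ with $|C|\le k$, round $\dist(\cdot,C)^z$ to a rational vector within a factor $1\pm\xi$. Let $P$ be the set of weights that satisfy the systems of Lemma~\ref{lem:lin}, with $\eta=\eps/5$, for all these vectors.

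Changing $f$ by a factor $1\pm O(\xi)$ in each coordinate changes every $\kappa_\omega(t)$ by at most that factor. Hence $P$ contains the weight vector of every $(\eps/6)$-coreset, including $w$.

\paragraph{Every Point of $P$ Is a Coreset}
Let $\omega\in P$. We show that it is $(4\eta+O(\xi))$-accurate for every $C$, and hence a $0.9\eps$-coreset. If all centers have $\xi\le\dist(c,X)\le\Delta/\xi$ or lie in $X$, this follows from Lemma~\ref{lem:centers}.

Suppose some centers are farther than $\Delta/\xi$ from $X$. If there is also a nearer center, dropping them changes distances by a factor at most $1+\xi$. If there is none, the distance vector is constant up to that factor. By scaling, this case reduces to a single center at distance $\Delta/\xi$.

It remains to treat centers within distance less than $\xi$ of $X$. Let $f=\dist(\cdot,C)^z$, and let $\theta$ be uniform in $(0,\xi^z)$. Obtain $f_\theta$ by replacing each value $f(x)<\xi^z$ with $\xi^z$ if $f(x)>\theta$, and with $0$ otherwise. Then $f=\mathbb E f_\theta$. All these vectors are sorted by one common order, so both robust costs are linear on them. Finally, $f_\theta$ is within a factor $1\pm O(\xi)$ of a vector already treated: replace each center near a data point $x$ by $x+\xi e$ or by $x$.

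\paragraph{The Linear Program}
For each $x$, compute $\hat u(x)=\max_{\omega\in P}\omega(x)$. Then $w(x)\le\hat u(x)=O(u(x))$ by Lemma~\ref{lem:inv}. Find $\omega\in P$ that minimizes $\sum_x\omega(x)/\hat u(x)$. The smallest $(\eps/6)$-coreset is feasible, and each of its points contributes at most $1$. So the minimum is at most $N^*:=N^*(X,\eps/6)$.

Let $Y$ have weights $(1-1/n)\omega+w/n$. This vector lies in $P$ and has objective value at most $N^*+1$. Using Lemma~\ref{lem:inv} again,
\[
\Sen(Y)=\sum_x\frac{w_Y(x)}{u_Y(x)}=O\Big(\sum_x\frac{w_Y(x)}{u(x)}\Big)=O\Big(\sum_x\frac{w_Y(x)}{\hat u(x)}\Big)=O(N^*).
\]

\paragraph{Rounding}
The weights of $Y$ are at least $1/n$. Considering a distant center shows that their total lies in $(m,2n]$. Multiply the weights and the budget by $n$, which leaves $\Sen(Y)$ unchanged. Apply Theorem~\ref{thm:main} with error $\eps/20$, and scale the weights back.

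The result is an $\eps$-coreset of $X$. Since $N^*>k$, its size is $\tO(k^4\eps^{-2z-4})N^*$. The linear programs have at most $n$ variables and $|\mathcal N|^k\poly(n)$ constraints, with coefficients of polynomial bit length. This gives the stated running time.\qed

\end{document}
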